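# A short proof of Verma's theorem on domains in ℂ² with noncompact automorphism group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Verma classified the bounded domains in $\mathbb C^2$ that have an automorphism orbit accumulating at a real analytic boundary point of finite type. We give a short proof based on scaling and on the differential equation of the Segre curves. It uses neither the classification of hyperbolic surfaces nor boundary regularity theorems at Levi degenerate points. It also shows that the model can always be taken homogeneous.

## 1. Introduction

Write $Z=(z,w)$ and $w=u+iv$. For a real nonharmonic polynomial $P(z)=P(z,\bar z)$, put
$$G_P=\{v>P(z)\},\qquad \rho_P=P(z)-v .$$
The substitution $z_1=z$, $z_2=iw/2$ turns $G_P$ into $\{2\operatorname{Re}z_2+P(z_1)<0\}$.

**Theorem.** *Let $D\subset\mathbb C^2$ be a bounded domain. Suppose that $\phi_j(x_0)\to q_\infty\in\partial D$ for some $x_0\in D$ and $\phi_j\in\operatorname{Aut}(D)$, and that $\partial D$ is smooth, real analytic and of finite type near $q_\infty$. Then $D\cong G_P$, where $P$ is homogeneous of even degree $2n$ and has no harmonic terms. Exactly one of the following holds:*

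1. *$\dim\operatorname{Aut}(D)=2$;*
2. *$\dim\operatorname{Aut}(D)=3$, and one can take $P=(\operatorname{Re}z)^{2n}$ with $n\ge2$;*
3. *$\dim\operatorname{Aut}(D)=4$, and one can take $P=|z|^{2n}$ with $n\ge2$;*
4. *$\dim\operatorname{Aut}(D)=8$, and $D$ is biholomorphic to the ball.*

### Previous results

Wong and Rosay treated strictly pseudoconvex accumulation points. Bedford and Pinchuk [BP] treated domains whose whole boundary is real analytic. Berteloot [B1] obtained a homogeneous model when the boundary is smooth, pseudoconvex and of finite type near $q_\infty$.

Verma [V1] proved the theorem above, except that in dimension 2 he also allows models $P(\operatorname{Re}z)$ and $P(|z|^2)$ that need not be homogeneous. His proof uses Berteloot's theorem, the scaling and parabolic-flow arguments of [BP], the Diederich–Pinchuk reflection method, and a case-by-case examination of Isaev's lists of hyperbolic surfaces with automorphism groups of dimension 3 and 4. The sequel [V2] streamlines some steps but keeps this strategy. I know of no other proof.

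### What is new

The proof below needs none of those results, and it removes the two extra families from Verma's list. It has four parts.

- A Liouville argument shows that scaling gives $D\cong G_P$ without pseudoconvexity (§2).
- One linear differential equation determines the symmetries of $G_P$ and extends the translation field of $G_P$ across $q_\infty$ (§3).
- If the $\phi_j$ preserve that field, a Taylor expansion gives $D\cong G_{|z|^{2n}}$ (§4).
- The classification then reduces to finding the affine symmetries of the polynomial $\Delta P$ (§5).

Several ideas are borrowed. Scaling is due to Pinchuk, the metric in §2 to Catlin, and their combination with Zalcman's reparametrization to Berteloot (see [B2]). The use of pseudoconcave points goes back to Greene–Krantz and [BP]. For Segre's differential equation and its Lie symmetries see [S], and for their use in analytic continuation see [KL]. Weighted expansions like those in §4 appear in [BP] and [K]. Automorphisms of the domains $G_P$ were studied by Oeljeklaus [O].

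### Conventions and quoted facts

The flow of a holomorphic vector field $X=a\partial_z+b\partial_w$ is the real-time flow $\dot z=a$, $\dot w=b$. The field is *tangent* to $\{\rho=0\}$ if $\operatorname{Re}X\rho=0$ there. A complete field on a domain is tangent to any smooth piece of boundary across which it extends. Otherwise a trajectory would reach the boundary in finite time.

Write $P\sim Q$ if $Q(z)=cP(\alpha z+\beta)+\operatorname{Im}k(z)$, with $c>0$, $\alpha\neq0$ and $k$ a holomorphic polynomial. Then $(\alpha z+\beta,(w-k(z))/c)$ maps $G_Q$ onto $G_P$ and preserves $\mathbb R\partial_w$. If $P\le0$, then $G_P$ contains the line $w=i$, so $G_P\not\cong D$. This fixes all signs below.

Besides textbook analysis, we use three classical facts.

**(F1)** (H. Cartan; see [N].) The automorphism group of a bounded domain is a Lie group whose Lie algebra consists of the complete holomorphic vector fields. A limit of automorphisms is an automorphism or maps the domain into its boundary.

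**(F2)** (Poincaré, Thullen; see [CM], [T].) The domain $G_{|z|^{2n}}\cong\{|z|^{2n}+|w|^2<1\}$ has automorphism group of dimension 8 if $n=1$, and 4 if $n\ge2$. Every germ of a holomorphic field tangent to $v=|z|^2$ belongs to $\mathfrak{su}(2,1)$. In particular it has $a_w=\gamma+rz$ with $\gamma\in\mathbb C$, $r\in\mathbb R$.

**(F3)** (Strictly pseudoconvex reflection principle.) Let $g:G\to D$ be a biholomorphism of domains in $\mathbb C^2$, with $D$ bounded. Suppose that $Z_k\to Z_0\in\partial G$ and $g(Z_k)\to q\in\partial D$, and that both boundaries are real analytic and strictly pseudoconvex near these points. Then $g$ extends holomorphically across $Z_0$. (Continuity is in [FR], smoothness in [PT], and analyticity is the Lewy–Pinchuk theorem [P].)

## 2. Scaling

Let $m$ be the type at $q_\infty$. There are local holomorphic coordinates centred at $q_\infty$ in which $D=\{\rho<0\}$, where
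$$\rho=\psi(z,u)-v,\qquad \psi=H(z)+O(|z|^{m+1}+|uz|+u^2). \tag{1}$$
Here $H\ne0$ is homogeneous of degree $m$ without harmonic terms. Call such coordinates *adapted*. Let $U$ be a small convex coordinate neighbourhood of $0$ with $D\cap U$ connected, and put $M=\partial D\cap U$.

By (F1), every limit of the $\phi_j$ maps $D$ into $\partial D$. Since $M$ contains no complex curve, $\phi_j\to q_\infty$ locally uniformly.

Let $\rho(Z,\bar q)$ be the polarization of $\rho$. For $q\in U$, introduce the following coordinates on $U$:
$$z'=z-z(q),\qquad w'=-2i\big(\rho(Z,\bar q)-\rho(q)\big).$$
The Taylor series of $\rho-\rho(q)+\operatorname{Im}w'$ at $q$ has no purely holomorphic or antiholomorphic terms. So, uniformly in $q$,
$$\rho=\rho(q)-\operatorname{Im}w'+\sum_{k,l\ge1,\ k+l\le m}c_{kl}(q)z'^k\bar z'^l+O(|z'|^{m+1}+|z'w'|+|w'|^2). \tag{2}$$
For $q\in D\cap U$, put $\delta=-\rho(q)$ and define $\tau>0$ by $\max|c_{kl}(q)|\tau^{k+l}=\delta$. Set
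$$S_q=\Big(\frac{z'}{\tau},\,i+\frac{w'}{\delta}\Big),\qquad P_q=\frac1\delta\sum c_{kl}(q)\tau^{k+l}z^k\bar z^l,\qquad \|\xi\|_q=\frac{|dz(\xi)|}{\tau}+\frac{2|\partial\rho(\xi)|}{\delta}.$$
The $c_{kl}(0)$ are the coefficients of $H$, so $\tau^m\le C\delta$. The construction applies to other defining functions too, and its definition shows:

**(∗)** *$P_q$ and $\|\cdot\|_q$ depend continuously on the $m$-jet of $\rho$ at $q$. They are unchanged if $\rho$ is multiplied by a positive constant, or if we pass to holomorphic coordinates whose first member is $(z-z_0)/t$ with $t>0$.*

Apply the construction to $\rho_P$, where $d=\deg P\le m$. The $c_{kl}$ are then the mixed Taylor coefficients of $P$, and those with $k+l=d$ are constant. Hence on $G_P$,
$$|dz|\le C|\rho_P|^{1/d}\|\cdot\|,\qquad |d\rho_P|\le|dw-2iP_z\,dz|\le|\rho_P|\,\|\cdot\|. \tag{3}$$
Along paths of bounded length from a fixed point, (3) bounds $\log|\rho_P|$, then $z$, then $w$. So closed metric balls in $G_P$ are compact.

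Below, $\|df\|$ denotes the operator norm from the Euclidean metric to $\|\cdot\|$.

**Lemma 1.** *Let $\Omega\subset\mathbb C^2$ be a domain and $x\in\Omega$. Let $f_j$ be holomorphic maps into $D\cap U$, defined near each compact subset of $\Omega$ for large $j$. Suppose that $q_j=f_j(x)\to0$ and that $\|df_j\|$ is locally uniformly bounded. Then, along a subsequence:*

- *$P_{q_j}$ tends to a nonharmonic polynomial $P$;*
- *$\rho_j:=\delta_j^{-1}\rho\circ S_{q_j}^{-1}\to\rho_P$ in $C^\infty_{\rm loc}(\mathbb C^2)$;*
- *$S_{q_j}\circ f_j$ tends to a holomorphic map $F:\Omega\to G_P$, and $\|df_j\|\to\|dF\|$.*

*Proof.* The largest coefficient of $P_{q_j}$ has modulus 1, which gives $P$. After scaling, the error in (2) is $O(\tau_j+\delta_j)$ on compact sets, as are its derivatives. So $\rho_j\to\rho_P$.

By (∗), the metrics transported by $S_{q_j}$ converge locally uniformly to the metric of $G_P$. For large $j$, a path from $S_{q_j}(q_j)=(0,i)$ of transported length at most $R$ therefore cannot leave the compact ball of radius $2R$ in $G_P$. Apply Montel's theorem. ∎

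**Lemma 2.** *Suppose $G_P$ contains a nonconstant entire curve $(f,h)$ with $\|(f',h')\|$ bounded. Then $P$ is not subharmonic, and every bounded holomorphic function on $G_P$ is constant.*

*Proof.* Put $\sigma=\operatorname{Im}h-P\circ f>0$. If $f$ were constant, Liouville's theorem would make $h$ constant. So $f$ is nonconstant.

Suppose $\sigma$ is bounded. By (3), $f$ is affine and $h$ is a polynomial. Then $\sigma$ is a bounded polynomial, hence constant, and $P$ is harmonic. This is false, so $\sigma$ is unbounded. In particular the negative function $-\sigma$ is not subharmonic on $\mathbb C$, and so neither is $P$.

Let $g$ be bounded and holomorphic on $G_P$. For $\operatorname{Im}s>0$, Liouville's theorem shows that $g(f(t),h(t)+s)=\kappa(s)$ is independent of $t$. For each $t$, the left side extends $\kappa$ to $\operatorname{Im}s>-\sigma(t)$, with $|\kappa|\le\sup|g|$. So $\kappa$ is entire and bounded, hence constant. Thus $g$ is constant on an open set, hence everywhere. ∎

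**Proposition 3.** *In any adapted coordinates, $\|d\phi_j\|$ is locally uniformly bounded for large $j$. With $q_j=\phi_j(x_0)$, a subsequence of $S_{q_j}\circ\phi_j$ converges to a biholomorphism $F:D\to G_P$, where $P=\lim P_{q_j}$.*

*Proof.* Suppose the bound fails. Then there is a closed ball $B\subset D$ such that, along a subsequence,
$$R_j=\max_{x\in B}\operatorname{dist}(x,\partial B)\,\|d\phi_j(x)\|\to\infty .$$
Let the maximum be attained at $x_j$; we may assume $x_j\to x_\infty\in B$. The maps $f_j(t)=\phi_j(x_j+t/\|d\phi_j(x_j)\|)$ satisfy $\|df_j(0)\|=1$ and $\|df_j\|\le2$ on $|t|\le R_j/2$. Lemma 1 gives a nonconstant map $\mathbb C^2\to G_P$ with bounded derivative, so Lemma 2 applies to this $P$.

Put $S_j=S_{\phi_j(x_j)}$. The maps $g_j=\phi_j^{-1}\circ S_j^{-1}$ take values in $D$ and send $(0,i)$ to $x_j$. By Montel's theorem and Lemma 2, $g_j\to x_\infty$ locally uniformly on $G_P$.

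Choose $z_0$ with $\Delta P(z_0)<0$. There are a holomorphic polynomial $k$ and $c,r>0$ such that $P-\operatorname{Im}k\le-c|z-z_0|^2$ for $|z-z_0|\le r$, with equality at $z_0$. Consider the discs
$$E_s=\{(z,k(z)+is):|z-z_0|\le r\},\qquad |s|\le\eta:=cr^2/2 .$$
The disc $E_\eta$ and all the circles $\partial E_s$ lie in a compact set $L\subset G_P$. The centre of $E_{-\eta}$ lies outside $\overline{G_P}$. Fix a closed ball $B'\subset D$ centred at $x_\infty$. For large $j$ we have $\rho_j<0$ on $L$, $g_j(L)\subset B'$, and $\rho_j>0$ at the centre of $E_{-\eta}$.

Decrease $s$ from $\eta$. As long as $E_s\subset\{\rho_j<0\}$, the maximum principle gives $g_j(E_s)\subset B'$. So $S_j^{-1}(E_s)$ stays in the compact set $\phi_j(B')\subset D$, and the discs never reach $\{\rho_j=0\}$. This contradiction proves the bound.

Now Lemma 1, applied to $\phi_j$, gives $F:D\to G_P$. Along a subsequence, the inverses $(S_{q_j}\circ\phi_j)^{-1}$ converge to a map $g:G_P\to\overline D$ with $g\circ F=\mathrm{id}$. By Hurwitz's theorem, $\det g'$ has no zeros. Each value of $g$ is therefore attained by the approximating maps, and so lies in $D$. Finally, $F\circ g=\mathrm{id}$ on the open set $F(D)$, hence everywhere. ∎

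## 3. The differential equation of the Segre curves

The Segre curves of $M$ are the curves $\rho(z,w,\zeta,\omega)=0$, where the parameters $\zeta,\omega$ replace $\bar z,\bar w$. For each small $\zeta$, exactly one of them passes through a given $(z,w)\in U$, and it is a graph over $z$. Its first and second derivatives at that point are holomorphic functions $p(z,w,\zeta)$ and $\Phi(z,w,\zeta)$. From (1),
$$p(z,0,\zeta)=2iH_z(z,\zeta)+O\big((|z|+|\zeta|)^m\big). \tag{4}$$
For $\partial G_P$ the curves are $w=\omega+2iP(z,\zeta)$, so $p=2iP_z$ and $\Phi=2iP_{zz}$ globally. In both cases $p_\zeta\not\equiv0$.

Where $p_\zeta\ne0$, we use $(z,w,p)$ as coordinates. The curves are then the solutions of $w''=\Phi(z,w,w')$.

Let $a\partial_z+b\partial_w$ be holomorphic and tangent near a point of the hypersurface. Its flow permutes the Segre curves. So it satisfies Lie's equation for an infinitesimal symmetry of a second order differential equation:
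$$\begin{aligned}&b_{zz}+(2b_{zw}-a_{zz})p+(b_{ww}-2a_{zw})p^2-a_{ww}p^3\\&\quad=(2a_z-b_w+3a_wp)\Phi+a\Phi_z+b\Phi_w+\big(b_z+(b_w-a_z)p-a_wp^2\big)\Phi_p .\end{aligned} \tag{5}$$
As functions of $(z,w,\zeta)$, the coefficients are meromorphic, with poles only where $p_\zeta=0$. By the identity theorem, (5) holds for all $\zeta$ and persists under analytic continuation of the field.

**Lemma 4.** *Let $Y=a\partial_z+b\partial_w$ be entire and tangent to $\partial G_P$.*

*(a) If $a_w\equiv0$, then $b_w$ is a real constant.*

*(b) If $a_w\not\equiv0$, then $P\sim\pm|z|^{2n}$ for some $n\ge1$.*

*(c) If $P=c|z|^{2n}$ with $n\ge2$, then $a_w=rz/n$ for some real $r$.*

*Proof.* (a) Differentiating the tangency condition in $u$ shows that $e=b_w$ is real on $\partial G_P$. By polarization, $e$ is constant on each Segre curve. So $e_z+pe_w=0$ for all $\zeta$, and $e$ is constant.

(b) We may assume that $P$ has no harmonic terms. Let $f(z)\zeta^n$ be the leading term of $P(z,\zeta)$ in $\zeta$. Then $n\ge1$, $f(0)=0$ and $f\not\equiv0$. For $z$ in a small disc where $f'\neq0$, a branch of $p^{1/n}$ can replace $\zeta$ as a coordinate near $\zeta=\infty$. Since $\Phi=O(p)$ there, we have a convergent Laurent expansion
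$$\Phi=\sum_{s\in\frac1n\mathbb Z,\ s\le1}e_s(z)p^s .$$
Suppose a noninteger exponent occurs, and let $s$ be the largest. The coefficient of $p^{s+1}$ in (5) gives $(3-s)a_we_s=0$, a contradiction.

So $\Phi-e_1p-e_0$ tends to 0 as $\zeta\to\infty$. Being a polynomial in $\zeta$, it vanishes. Setting $\zeta=0$ gives $e_0=0$, so $P_{zz}=e_1(z)P_z$. The coefficients of $P$ as a polynomial in $\zeta$ therefore have proportional derivatives. They vanish at $0$, so they are multiples of $f$. Since $P$ is real, $P=c|f|^2$ with $c\in\mathbb R$.

If $\deg f=1$ we are done. Otherwise choose a zero $z_0$ of $f'$ and replace $f$ by $f(z_0+z)-f(z_0)$. This replaces $P$ by an equivalent polynomial and gives $f(0)=f'(0)=0$. The map $(f(z),w/c)$ sends $\partial G_P$ to $v=|z|^2$ and is locally biholomorphic where $f'\ne0$. By (F2),
$$f'a_w=\gamma+rf,\qquad \gamma\in\mathbb C,\ r\in\mathbb R .$$
Setting $z=0$ gives $\gamma=0$. Hence $r\neq0$ and $f'$ divides $f$, so $f$ is a monomial.

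(c) Apply the last identity with $f=z^n$. ∎

**Lemma 5.** *Let $g:G_P\to D$ be a biholomorphism. Then the complete field $X=g_*\partial_w$ extends holomorphically across $q_\infty$.*

*Proof. Step 1: $X$ extends across some point of $M$.* If $M$ has a strictly pseudoconcave point, this follows from Hartogs' theorem. Otherwise $M$ has a strictly pseudoconvex point, since it is not Levi flat. Take a small ball $B$ about that point. Truncating the modulus of a local peak function gives a bounded continuous plurisubharmonic function $\chi\ge0$ on $D$, with $\chi\not\equiv0$ and $\chi=0$ outside $B$.

Choose $z_0$ with $\Delta P(z_0)\ne0$ and $\chi\circ g(z_0,\cdot)\not\equiv0$. By the Phragmén–Lindelöf principle, this bounded subharmonic function on a half-plane cannot tend to 0 at every finite boundary point. So at some Levi nondegenerate point $Z_0\in\partial G_P$, the map $g$ has a cluster value in $M\cap\overline B$.

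Then $g$ extends across $Z_0$, by (F3) if $Z_0$ is pseudoconvex and by Hartogs' theorem if it is pseudoconcave. Its Jacobian is nonzero at some nearby boundary point, and $X$ extends across the image of that point.

Being complete, $X$ is tangent where it extends. Hence $X$ satisfies (5) throughout $D\cap U$.

*Step 2: continuation.* Call $Z\in U$ *regular* if $p(Z,\cdot)$ is nonconstant. At a regular point, choose four values of $\zeta$ at which $p_\zeta\neq0$ and the values of $p$ are distinct. By Vandermonde's determinant, (5) expresses
$$b_{zz},\qquad 2b_{zw}-a_{zz},\qquad b_{ww}-2a_{zw},\qquad a_{ww}$$
linearly in the 1-jet of $(a,b)$, with coefficients holomorphic on a ball about the point.

Differentiate these relations. The first and last give $b_{zzz},b_{zzw},a_{zww},a_{www}$ in terms of the 2-jet. The middle two then give $a_{zzz}$, $b_{www}$, $2b_{zww}-a_{zzw}$ and $b_{zww}-2a_{zzw}$, hence all third derivatives.

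So the 2-jet $J$ of any solution satisfies a fixed linear system $dJ=\mathcal AJ$ with holomorphic coefficients on the ball. Integrating along segments extends a solution germ at any point of the ball to the whole ball. Thus solutions of (5) continue along every path of regular points.

*Step 3: a Hartogs figure.* Let $z^k\bar z^l$ occur in $H$, so that $1\le k\le m-1$ and $l\ge1$. By (4),
$$\partial_\zeta^l\,p(z,w,0)=cz^{k-1}+O(|z|^k+|w|),\qquad c\ne0 .$$
Take $\varepsilon>0$ small and $\eta=\varepsilon^{m-1}$. Then every point of
$$W=\{\varepsilon<|z|<2\varepsilon,\ |w|<3\eta\}$$
is regular. By (1), the set $V=\{|z|<2\varepsilon,\ |w-2i\eta|<\eta\}$ lies in $D$.

The inclusion $V\cap W\subset W$ is a homotopy equivalence. By the monodromy theorem, $X|_V$ extends to $V\cup W$. By Hartogs' theorem it extends to the bidisc $\{|z|<2\varepsilon,\ |w|<3\eta\}$. The extension agrees with $X$ at points of $D$ near $0$, because increasing $v$ joins them to $V$ within $D$ and the bidisc. ∎

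## 4. The case of an invariant translation field

**Proposition 6.** *Let $F$ be as in Proposition 3. If every $\phi_j$ preserves $X=(F^{-1})_*\partial_w$, then $D\cong G_{|z|^{2n}}$ for some $n\ge1$.*

*Proof.* If $m=2$, then $P=\pm|z|^2$ and we are done. Let $m>2$. By Lemma 5, $X=a\partial_z+b\partial_w$ is holomorphic near $0$. It is tangent to $M$, which means that
$$\operatorname{Im}b-2\operatorname{Re}(a\psi_z)-\psi_u\operatorname{Re}b=0\qquad\text{when } w=u+i\psi. \tag{6}$$

*Step 1: $X(0)=0$ and $\operatorname{div}X(0)=0$.* Since $X(q_j)=d\phi_j(X(x_0))$, Proposition 3 bounds $\|X(q_j)\|$. That is,
$$|a(q_j)|\le C\tau_j,\qquad |X\rho(q_j)|\le C\delta_j. \tag{7}$$
Hence $X(0)=0$. Also $(S_{q_j})_*X=(S_{q_j}\circ\phi_j)_*X\to\partial_w$ near $(0,i)$. Taking divergences gives
$$\operatorname{div}X(q_j)+X(\log\det S_{q_j}')(q_j)\to0 .$$
The second term tends to 0, because $X(q_j)\to0$ and $\det S_q'$ is a constant multiple of $\rho_w(Z,\bar q)$. So $\operatorname{div}X(0)=0$.

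*Step 2: the leading part of $X$.* Give $z$ weight 1, give $w$ and $u$ weight $m$, and give $\partial_z,\partial_w$ weights $-1,-m$. Let $Y\neq0$ be the part of $X$ of lowest weight. By (6) and Step 1,
$$Y\text{ is tangent to }v=H,\qquad Y(0)=0,\qquad\operatorname{div}Y(0)=0. \tag{8}$$

We claim that a polynomial field satisfying (8) vanishes if its first component $f$ depends only on $z$. By Lemma 4(a), its second component is $\mu w+k(z)$ with $\mu$ real. Tangency reads
$$\mu H+\operatorname{Im}k=fH_z+\bar fH_{\bar z}.$$
Since $f(0)=k(0)=0$, the harmonic terms give $k=0$. Comparing degrees in $z$ gives $\deg f\le1$, and the divergence condition gives $f=-\mu z$. By Euler's identity, $\mu H=-m\mu H$. So $\mu=0$, proving the claim.

Thus the first component of $Y$ depends on $w$. By Lemma 4(b) and homogeneity, $H=c|z|^{2n}$ with $m=2n\ge4$. The field
$$K=\tfrac1n zw\,\partial_z+w^2\partial_w$$
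also satisfies (8). By Lemma 4(c) and the claim, $Y=rK$ with $r$ real and nonzero. Dividing $X$ by $r$, we may assume that $X=K+(\text{terms of weight}>m)$.

*Step 3: in suitable adapted coordinates,*
$$\psi=H+O\big(|z|^{m+1}+|u||z|^{n+1}+u^2|z|+|u|^3\big). \tag{9}$$
We remove the terms of weight $m+k$ from $\psi$, successively for $k=1,\dots,n$. Suppose that
$$\psi=H+A(z)+uB(z)+(\text{terms of weight}>m+k),$$
where $A$ and $B$ are real and homogeneous of degrees $m+k$ and $k$. Call $\nu-\nu'$ the *frequency* of a monomial $z^\nu\bar z^{\nu'}u^l$, and put
$$\Sigma=\{\pm k,\ \pm(m+k),\ \pm(2m+k)\}.$$
The change of coordinates $(z+\alpha z^{k+1},\ w+\beta z^kw+\gamma z^{m+k})$ keeps the leading part $K$ of $X$. It adds to $A+uB$ the expression
$$\operatorname{Im}\big(\beta z^k(u+iH)+\gamma z^{m+k}\big)-2nH\operatorname{Re}(\alpha z^k).$$
Choose $\beta$, $\gamma$ and then $\alpha$ so that $A$ and $B$ have no frequencies in $\Sigma$.

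Let $\tilde a\partial_z+\tilde b\partial_w$ be the part of $X$ of weight $m+k$, and let $\theta=\arg z$. The part of (6) of weight $2m+k$ is
$$\Big(1-\frac kn\Big)u^2B-\frac un\big(kA+HB_\theta\big)+H\Big(HB-\frac1nA_\theta\Big)=\Big[2nH\operatorname{Re}\frac{\tilde a}{z}-\operatorname{Im}\tilde b\Big]_{w=u+iH}.$$
Since $k+1<m$, the polynomial $\tilde a$ is a combination of $z^{m+k+1}$ and $z^{k+1}w$. Likewise $\tilde b$ is a combination of $z^{2m+k}$, $z^{m+k}w$ and $z^kw^2$. So all frequencies on the right lie in $\Sigma$, while none on the left do. Both sides therefore vanish, giving
$$kA=-HB_\theta,\qquad A_\theta=nHB,\qquad\text{and hence}\qquad B_{\theta\theta}=-knB .$$
Every frequency $\nu$ of $B$ has $\nu^2<k^2\le kn$. Thus $B=0$, and then $A=0$.

After these $n$ steps, a change $w\mapsto w+itw^2$ with $t$ real removes the monomial $u^2$ without affecting lower weights. This proves (9).

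*Step 4: scaling again.* Apply Proposition 3 in the new coordinates. It gives (7) again, and $D\cong G_Q$ with $Q=\lim P_{q_j}$ along a subsequence. Write $q_j=(z_j,u_j+iv_j)$ and put $s_j=\max(|z_j|,\delta_j^{1/m})$. The leading part $K$ gives
$$X\rho=\tfrac i2\,w(w-2iH)+o(|w|^2+|z|^{2m}).$$
Here $|w(w-2iH)|\ge u^2$, and $|v_j|\le C(s_j^m+|u_j|)$ by (1). So (7) yields
$$u_j^2\le Cs_j^m+o(u_j^2+s_j^{2m}),$$
and hence $u_j=O(s_j^n)$.

Pass to the coordinates $(z/s_j,\ (w-u_j)/s_j^m)$ and divide $\rho$ by $s_j^m$. By (∗), this does not change $P_{q_j}$. By (9), the new defining functions converge to $H-v$ in $C^\infty_{\rm loc}$. The points $q_j$ are bounded in these coordinates, so we may assume that they converge to $(z_*,w_*)\in\overline{G_H}$.

If the limit lies in $G_H$, then (∗) gives $Q\sim H$.

Otherwise $\delta_j/s_j^m\to0$, so $|z_*|=1$. In the rescaled coordinates the $c_{kl}(q_j)$ are bounded, $c_{11}(q_j)\to H_{z\bar z}(z_*)\neq0$, and so $\tau^2\le C\delta\to0$. All terms of $P_{q_j}$ of degree greater than 2 then tend to 0, and $Q=\pm|z|^2$. ∎

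## 5. Proof of the theorem

By Proposition 3, $D\cong G_P$. If $P\sim\pm|z|^{2n}$, the sign is positive, and (F2) gives alternative 3 or 4. Assume from now on that this is not the case. In particular, $\lambda=\Delta P$ is nonconstant.

### Reduction to affine maps of ℂ

The Lie algebra $\mathfrak g$ of $\operatorname{Aut}(G_P)$ is finite dimensional and is preserved by $Y\mapsto[\partial_w,Y]=Y_w$. So each $Y\in\mathfrak g$ satisfies a linear differential equation in $w$ with constant coefficients, and therefore extends to $\mathbb C^2$. Being complete on $G_P$, it is tangent to $\partial G_P$. By Lemma 4, $[\partial_w,Y]\in\mathbb R\partial_w$. Hence the group $N$ of automorphisms preserving $\mathbb R\partial_w$ contains the identity component of $\operatorname{Aut}(G_P)$.

An element of $N$ has the form $(\gamma(z),\mu w+k(z))$, with $\gamma,k$ entire and $\mu$ real. So does its inverse, so $\gamma(z)=\alpha z+\beta$. Such a map preserves $G_P$ exactly when $\mu>0$ and $P\circ\gamma=\mu P+\operatorname{Im}k$. Let $\Gamma$ be the group of affine maps $\gamma$ such that
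$$|\alpha|^2\,\lambda\circ\gamma=\mu\lambda\quad\text{for some }\mu>0. \tag{10}$$
The terms of top degree force $\mu=|\alpha|^{\deg P}$. Each $\gamma\in\Gamma$ lifts to $N$, with $k$ unique up to a real constant. Thus
$$\dim\operatorname{Aut}(D)=1+\dim\Gamma .$$

### The polynomial λ is homogeneous about some point

Suppose not. If some $\gamma\in\Gamma$ had $|\alpha|\ne1$, expanding (10) at its fixed point would show that $\lambda$ is homogeneous there. So $\Gamma$ consists of Euclidean motions, $\mu=1$, and $N$ preserves $\partial_w$ itself. Since $\lambda$ is nonconstant, $\Gamma$ does not contain all translations, so $\dim\Gamma\le1$.

We show that $N=\operatorname{Aut}(G_P)$. If $\dim\Gamma=0$, this holds because $\mathfrak g=\mathbb R\partial_w$. If $\dim\Gamma=1$, then up to equivalence $P=R(\operatorname{Im}z)$ or $P=R(|z|^2)$ for a polynomial $R$.

In the first case, $G_P$ is the tube $\{v>R(y)\}$, where $y=\operatorname{Im}z$, and $\mathfrak g$ consists of its real translations. In the second case, $\mathfrak g$ is spanned by $\partial_w$ and $iz\partial_z$. Automorphisms then preserve the set $\{z=0\}$ where these fields are dependent. They lift under $z=e^{-i\tilde z}$ to the tube $\{v>R(e^{2y})\}$, where $y=\operatorname{Im}\tilde z$, and $\mathfrak g$ again becomes the real translations.

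In either tube, an automorphism preserving $\mathfrak g$ has a constant real Jacobian matrix. It induces an affine map of the $(y,v)$-plane that preserves the boundary graph. Each end of this graph either has a horizontal asymptote, or has vertical limiting direction and no asymptote. The end $y\to+\infty$ is of the second kind. So the matrix preserves the vertical direction, and the automorphism lies in $N$.

Thus every automorphism preserves $\partial_w$. Proposition 6 and (F2) give $\dim\operatorname{Aut}(D)\ge4$, contradicting $\dim\Gamma\le1$.

We may therefore take $P$ homogeneous and without harmonic terms.

### The degree is even

The Jacobian determinant of a biholomorphism $G_P\to D$ is a nonzero holomorphic function in $L^2(G_P)$. Take its Fourier transform in $u$, with dual variable $t$. By the Cauchy–Riemann equations, for almost every $t$ it equals $e^{-tv}f_t(z)$ with $f_t$ entire. Plancherel's theorem gives
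$$0<\int_{\mathbb R}\int_{\mathbb C}|f_t(z)|^2\int_{P(z)}^\infty e^{-2tv}\,dv\,dA(z)\,dt<\infty .$$
So for some $t>0$ we have $f_t\not\equiv0$ and $f_te^{-tP}\in L^2(\mathbb C)$. If $P(-z)=-P(z)$, the Cauchy–Schwarz inequality makes the nonzero entire function $f_t(z)f_t(-z)$ integrable over $\mathbb C$. This is impossible. Hence $\deg P=2n$, and $n\ge2$ because $\lambda$ is nonconstant.

### The dimension

The group $\Gamma$ contains the dilations $z\mapsto tz$ with $t>0$.

Suppose $\Gamma$ fixes $0$. It does not contain all rotations, since $P\not\sim\pm|z|^{2n}$. So $\dim\Gamma=1$, which is alternative 1.

Otherwise (10) shows that $\lambda$ is also homogeneous about some $\beta\ne0$. Subtracting the two Euler identities shows that $\lambda$ is constant in the real direction $\beta$. So $P\sim\pm(\operatorname{Re}z)^{2n}$, and the sign is positive. For this polynomial,
$$\Gamma=\{z\mapsto\alpha z+it:\ \alpha\in\mathbb R\setminus\{0\},\ t\in\mathbb R\}.$$
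Thus $\dim\operatorname{Aut}(D)=3$, which is alternative 2. ∎

## References

[B1] F. Berteloot, *Characterization of models in ℂ² by their automorphism groups*, Internat. J. Math. 5 (1994), 619–634.

[B2] F. Berteloot, *Zalcman's renormalization lemma, Pinchuk's rescaling method, and Catlin's estimates revisited*, arXiv:2410.17633.

[BP] E. Bedford and S. Pinchuk, *Domains in ℂ² with noncompact automorphism groups*, Indiana Univ. Math. J. 47 (1998), 199–222.

[CM] S. S. Chern and J. K. Moser, *Real hypersurfaces in complex manifolds*, Acta Math. 133 (1974), 219–271.

[FR] F. Forstnerič and J.-P. Rosay, *Localization of the Kobayashi metric and the boundary continuity of proper holomorphic mappings*, Math. Ann. 279 (1987), 239–252.

[K] M. Kolář, *Normal forms for hypersurfaces of finite type in ℂ²*, Math. Res. Lett. 12 (2005), 897–910.

[KL] I. Kossovskiy and B. Lamel, *New extension phenomena for solutions of tangential Cauchy–Riemann equations*, arXiv:1507.06151.

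[N] R. Narasimhan, *Several Complex Variables*, University of Chicago Press, 1971.

[O] K. Oeljeklaus, *On the automorphism group of certain hyperbolic domains in ℂ²*, Astérisque 217 (1993), 193–216.

[P] S. Pinchuk, *On the analytic continuation of holomorphic mappings*, Math. USSR-Sb. 27 (1975), 375–392.

[PT] S. Pinchuk and Sh. Tsyganov, *The smoothness of CR-mappings between strictly pseudoconvex hypersurfaces*, Math. USSR-Izv. 35 (1990), 457–467.

[S] A. Sukhov, *Segre varieties and Lie symmetries*, arXiv:math/0002197.

[T] P. Thullen, *Zu den Abbildungen durch analytische Funktionen mehrerer komplexer Veränderlichen. Die Invarianz des Mittelpunktes von Kreiskörpern*, Math. Ann. 104 (1931), 244–259.

[V1] K. Verma, *A characterization of domains in ℂ² with noncompact automorphism group*, Math. Ann. 344 (2009), 645–701; arXiv:0804.2766.

[V2] K. Verma, *Domains in complex surfaces with a noncompact automorphism group – II*, arXiv:1110.3926.
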